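\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{From Newton to Euler through the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han-Kwan and Iacobelli obtained the incompressible Euler equations as a supercritical mean-field limit of $N$ particles with Coulomb repulsion. Their proof rests on a commutator estimate of Serfaty. We give a short and self-contained proof of their theorem, commutator estimate included, in the wider range of scalings later reached by Rosenzweig. It consists in splitting the Coulomb kernel with the heat flow at one fixed scale and using the positivity of the empirical measure.
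\end{abstract}

\section{Introduction and main results}

Let $N$ identical charges move on the torus $\T^d=\R^d/\Z^d$, $d\geq2$, under their mutual repulsion. Newton's equations for their positions and velocities are
\begin{equation}\label{eq:newton}
\frac{\dd}{\dd t}x_i=v_i,\qquad
\frac{\dd}{\dd t}v_i=-\frac{1}{\eps^2N}\sum_{j\,:\,j\neq i}\na g(x_i-x_j),
\end{equation}
where $\eps>0$ is the Debye length and $g$ is the periodic Coulomb kernel:
\[
-\Delta g=\delta_0-1,\qquad \int_{\T^d}g\,\dd x=0.
\]
The kernel $g$ is even, smooth away from the origin, and tends to $+\infty$ there. By conservation of energy, solutions starting from distinct positions never collide and exist for all times.

The usual mean-field scaling corresponds to a fixed $\eps$. If instead $\eps\to0$ as $N\to\infty$, any deviation from the uniform density becomes very costly. Particles whose velocities are close to a common field $u$ should then behave as a perfect incompressible fluid:
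\begin{equation}\label{eq:euler}
\pa_tu+u\cdot\na u=-\na p,\qquad \dv u=0.
\end{equation}

Brenier \cite{Br} proved this for the Vlasov--Poisson system by means of a modulated energy. Serfaty \cite{S20}, in part with Duerinckx, developed a modulated energy method for point charges. Combining the two, Han-Kwan and Iacobelli \cite{HKI} derived \eqref{eq:euler} from \eqref{eq:newton} when $\eps N^{\frac1{d(d+1)}}\to\infty$. Rosenzweig \cite{R23} relaxed this condition to $\eps N^{1/d}\to\infty$, up to a logarithm when $d=2$; see \cite{RSlake} for extensions and for a discussion of optimality.

In these works on particle systems, the main difficulty is a \emph{commutator estimate}: the variation of the Coulomb energy of $N$ points along a Lipschitz vector field must be bounded by the energy itself. The purpose of this note is to prove the required estimate in an elementary way, and thereby to give a short, complete proof of the main theorem of \cite{HKI}. Apart from Fourier series and Gr\"onwall's lemma, we only use the classical Schauder estimate, which serves to bound the pressure.

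\subsection{The supercritical mean-field limit}

Set $\mu=\frac1N\sum_i\delta_{x_i}$ and $f_N=\frac1N\sum_i\delta_{(x_i,v_i)}$. Given a solution $u$ of \eqref{eq:euler}, let
\[
\mathfrak U=\dv\dv(u\otimes u)=\sum_{k,l}\pa_ku_l\,\pa_lu_k=-\Delta p .
\]
The modulated energy of \cite{HKI} is
\begin{equation}\label{eq:H}
\begin{aligned}
H_{N,\eps}(t)={}&\frac1{2N}\sum_{i=1}^N|v_i-u(t,x_i)|^2\\
&+\frac1{2\eps^2}\iint_{x\neq y}g(x-y)\,\dd(\mu-1-\eps^2\mathfrak U)(x)\,\dd(\mu-1-\eps^2\mathfrak U)(y).
\end{aligned}
\end{equation}
We write $W_1(f,f')$ for the supremum of $\int\varphi\,\dd(f-f')$ over $1$-Lipschitz functions $\varphi$, and we put
\[
r_N=N^{-2/d}\quad\text{if }d\geq3,\qquad r_N=\frac{1+\log N}{N}\quad\text{if }d=2 .
\]

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1]$ and let $u\in L^\infty([0,T],C^{1,\alpha}(\T^d))$ be a classical solution of \eqref{eq:euler}. There is a constant $C$, depending only on $d$, $\alpha$, $T$ and the norm of $u$, such that for all $N\geq2$, all $\eps\in(0,1]$ and every solution of \eqref{eq:newton} with distinct initial positions,
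\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\Bigl(|H_{N,\eps}(t)|+W_1\bigl(f_N(t),\dd x\otimes\delta_{v=u(t,x)}\bigr)^2\Bigr)
\leq C\Bigl(|H_{N,\eps}(0)|+\frac{r_N}{\eps^2}+\eps^2\Bigr).
\end{equation}
Consequently, if $\eps=\eps_N\to0$, $r_N/\eps^2\to0$ and $H_{N,\eps}(0)\to0$ as $N\to\infty$, then $H_{N,\eps}\to0$ uniformly on $[0,T]$, and $f_N(t)$ converges weakly-$\star$ to $\dd x\otimes\delta_{v=u(t,x)}$ for every $t\in[0,T]$.
\end{thm}

\begin{rem}
We make three comments on the statement.
\begin{itemize}
\item[(i)] The hypothesis $\eps N^{\frac1{d(d+1)}}\to\infty$ implies $r_N/\eps^2\to0$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{HKI}, in every dimension and under the same regularity assumption. We do not revisit the separate gyrokinetic result of that paper.
\item[(ii)] For a coupling constant $1/(\eps^2N)=N^{-\theta}$, the theorem covers $1-\frac2d<\theta<1$. This range and the rate for $H_{N,\eps}$ are those of \cite{R23}. Our contribution is the proof.
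\item[(iii)] As noted in \cite{HKI,R23}, the initial convergence is typical. Take independent uniform positions and $v_i(0)=u(0,x_i(0))$. Then $\mathbb E H_{N,\eps}(0)=O(\eps^2)$ by \eqref{eq:Hexp} below, while $H_{N,\eps}\geq-C(r_N/\eps^2+\eps^2)$ by \eqref{eq:compare}. Thus $\mathbb E|H_{N,\eps}(0)|\to0$ whenever $\eps\to0$ and $r_N/\eps^2\to0$.
\end{itemize}
\end{rem}

\subsection{The commutator estimate}

The theorem follows from two inequalities for a fixed configuration of points. They take the place of the two results that \cite{HKI} imports from \cite{S20}. Throughout, $\lesssim$ denotes an inequality up to a constant depending only on $d$.

\begin{prop}\label{prop:key}
For each $N\geq2$ there is a number $c_N$, with $0<c_N\lesssim r_N$, such that for all distinct points $x_1,\dots,x_N\in\T^d$ the quantity
\begin{equation}\label{eq:F}
F=\frac1{N^2}\sum_{i\neq j}g(x_i-x_j)+c_N
\end{equation}
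is positive and has the following properties. For every Lipschitz function $\phi$,
\begin{equation}\label{eq:test}
\biggl|\int_{\T^d}\phi\,\dd\mu-\int_{\T^d}\phi\,\dd x\biggr|\lesssim\|\na\phi\|_{L^\infty}\sqrt F,
\end{equation}
and for every Lipschitz, divergence-free vector field $u$,
\begin{equation}\label{eq:comm}
\biggl|\frac1{N^2}\sum_{i\neq j}u(x_i)\cdot\na g(x_i-x_j)\biggr|\lesssim\|\na u\|_{L^\infty}F .
\end{equation}
\end{prop}

Theorem~\ref{thm:main} and Proposition~\ref{prop:key} are proved in Sections~\ref{sec:thm} and~\ref{sec:prop} respectively.

\subsection{On the relation with earlier proofs}

For a smooth density, \eqref{eq:comm} is an integration by parts, the stress tensor identity already used in \cite{Br}. We know of two ways to pass to point charges, both surveyed in \cite{R26}.

\begin{itemize}
\item[(i)] {\bf Smearing the charges.} In \cite{LS,S20,S23,R23,RS}, each charge is spread over a sphere whose radius depends on the distance to its nearest neighbor. One must then control the self-energies of these spheres and the errors created around each particle. See \cite[Theorem 6.1]{SLN} for an exposition, \cite{NRS} for a variant, and \cite{LR} for a recent use of this scheme.

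\item[(ii)] {\bf Truncating the kernel.} Hess-Childs, Rosenzweig and Serfaty \cite{HRS} write $g$ as a superposition of rescaled Bessel potentials and cut off the small scales. They treat each remaining scale by a Kato--Ponce estimate. This requires $|\na|^{a/2}u\in L^{2d/(a-2)}$ for some $a\in(d,d+2)$, which does not follow from $u\in C^{1,\alpha}$ when $1+\alpha\leq d/2$.
\end{itemize}

The work \cite{HRS} is the closest to ours. We use the same kind of decomposition, into a nonnegative short-range kernel and a positive definite smooth one, and \eqref{eq:energy} below is the Gaussian version of their energy bound. With Gaussians, the decomposition is Ewald's \cite{Ew}. Gaussians are set aside in \cite{HRS} because the scale-by-scale commutator estimate is false for them.

Our observation is that no such estimate is needed. The whole smooth part of the energy is the Coulomb energy of a single mollified density, to which the stress tensor identity applies. The only error comes from exchanging $u$ with the mollifier, and \emph{because $\mu$ is nonnegative}, Plancherel's identity bounds it by the same energy; see \eqref{eq:R}--\eqref{eq:rho}. This removes both the nearest-neighbor analysis and the Kato--Ponce estimates. The works cited above also handle more general backgrounds or kernels, which Theorem~\ref{thm:main} does not require.

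Exchanging a Lipschitz field with a mollifier goes back to Friedrichs \cite{Fr}. Oelschl\"ager \cite{Oe} used potentials that are convolution squares to derive compressible Euler equations from smooth interactions. A different regularization of periodic kernels appears in \cite{BJW}, and heat-mollified empirical measures are used in \cite{NS} to define a multiscale metric for first-order systems. The Gr\"onwall argument of Section~\ref{sec:thm} is that of \cite{Br,HKI}, shortened by expanding the corrector $\eps^2\mathfrak U$ before differentiating.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

In this section $C$ and $M$ depend only on $d$, $\alpha$, $T$ and the norm of $u$.

\paragraph{The pressure.}
We normalize $p$ to have zero mean, so that $p=g*\mathfrak U$. Let $\beta=\alpha/2$. The Schauder estimate states that $h\mapsto g*h$ is bounded from $C^{0,\beta}(\T^d)$ to $C^{2,\beta}(\T^d)$; see \cite[Chapter 4]{GT}. By interpolation, $u$ is continuous in time with values in $C^{1,\beta}$. Hence $p$ and $\pa_tu=-u\cdot\na u-\na p$ are continuous in time with values in $C^{2,\beta}$ and $C^{0,\beta}$ respectively. Since $\dv\pa_tu=0$, we have $\pa_t\mathfrak U=2\dv(\pa_tu\cdot\na u)$ in the sense of distributions, and therefore
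\[
\pa_tp=2\dv\bigl(g*(\pa_tu\cdot\na u)\bigr)\in C([0,T],C^{1,\beta}(\T^d)).
\]
In particular $u$ and $p$ are $C^1$ in $(t,x)$. Moreover $p$ and
\[
q:=\pa_tp+u\cdot\na p
\]
have zero mean and satisfy $\|\na p\|_{L^\infty}+\|\na q\|_{L^\infty}\leq C$ on $[0,T]$.

\paragraph{The energy.}
Let $w_i=v_i-u(t,x_i)$ and $K=\frac1{2N}\sum_i|w_i|^2$, and let $F=F(t)$ be given by \eqref{eq:F}. Expanding \eqref{eq:H} with $g*1=0$ and $g*\mathfrak U=p$, we find
\begin{equation}\label{eq:Hexp}
H_{N,\eps}=K+\frac{F-c_N}{2\eps^2}-\int p\,\dd\mu+\frac{\eps^2}2\|\na p\|_{L^2}^2 .
\end{equation}
By \eqref{eq:test} and Young's inequality, there is a constant $M$ such that
\[
\Bigl|\int p\,\dd\mu\Bigr|+\Bigl|\int q\,\dd\mu\Bigr|\leq C\sqrt F\leq\frac F{4\eps^2}+M\eps^2 .
\]
The functional
\[
\mathcal E:=K+\frac F{2\eps^2}-\int p\,\dd\mu+M\eps^2
\]
therefore satisfies
\begin{equation}\label{eq:compare}
\mathcal E\geq K+\frac F{4\eps^2}+\Bigl|\int q\,\dd\mu\Bigr|,
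\qquad
|\mathcal E-H_{N,\eps}|\leq C\Bigl(\frac{r_N}{\eps^2}+\eps^2\Bigr).
\end{equation}

\paragraph{Its time derivative.}
By \eqref{eq:euler}, $\frac{\dd}{\dd t}u(t,x_i)=(w_i\cdot\na)u(t,x_i)-\na p(t,x_i)$. Using \eqref{eq:newton} and the oddness of $\na g$, and omitting the variable $t$, we get
\begin{align*}
\frac{\dd}{\dd t}K&=-\frac1{\eps^2N^2}\sum_{i\neq j}w_i\cdot\na g(x_i-x_j)
+\frac1N\sum_iw_i\cdot\bigl(\na p-(w_i\cdot\na)u\bigr)(x_i),\\
\frac{\dd}{\dd t}\frac F{2\eps^2}&=\frac1{\eps^2N^2}\sum_{i\neq j}v_i\cdot\na g(x_i-x_j),\\
\frac{\dd}{\dd t}\int p\,\dd\mu&=\int q\,\dd\mu+\frac1N\sum_iw_i\cdot\na p(x_i).
\end{align*}
We add the first two lines and subtract the third:
\[
\frac{\dd}{\dd t}\mathcal E=-\frac1N\sum_iw_i\cdot(w_i\cdot\na)u(x_i)
+\frac1{\eps^2N^2}\sum_{i\neq j}u(x_i)\cdot\na g(x_i-x_j)-\int q\,\dd\mu .
\]
The first term is at most $CK$, and the second is at most $CF/\eps^2$ by \eqref{eq:comm}. Thus $\frac{\dd}{\dd t}\mathcal E\leq C\mathcal E$ by \eqref{eq:compare}, and
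\begin{equation}\label{eq:gronwall}
0\leq\mathcal E(t)\leq e^{CT}\mathcal E(0)\leq C\Bigl(|H_{N,\eps}(0)|+\frac{r_N}{\eps^2}+\eps^2\Bigr),\qquad t\in[0,T].
\end{equation}
Together with \eqref{eq:compare}, this gives the bound on $|H_{N,\eps}(t)|$ in \eqref{eq:main}.

Finally, let $\varphi$ be $1$-Lipschitz on $\T^d\times\R^d$. Applying \eqref{eq:test} to $\phi(x)=\varphi(x,u(t,x))$ yields
\[
\biggl|\frac1N\sum_i\varphi(x_i,v_i)-\int_{\T^d}\varphi(x,u(t,x))\,\dd x\biggr|
\leq\frac1N\sum_i|w_i|+C\sqrt F\leq C\sqrt{\mathcal E(t)} .
\]
The bound on $W_1$ now follows from \eqref{eq:gronwall}. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:prop}

For $x\in\T^d$, let $|x|$ be the distance from $x$ to $0$. Frequencies $\xi$ range over $2\pi\Z^d$, and $\hat\mu(\xi)=\int e^{-\mathrm i\xi\cdot x}\,\dd\mu(x)$. The periodic heat kernel is
\[
P_s(x)=\sum_{n\in\Z^d}(4\pi s)^{-d/2}e^{-|x+n|^2/(4s)}=\sum_\xi e^{-s|\xi|^2}e^{\mathrm i\xi\cdot x},\qquad s>0,
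\]
where $|x+n|$ is the Euclidean norm. Since $|x|\leq|x+n|$ and $(r+r^2)e^{-r^2/4}\lesssim e^{-r^2/8}$ for $r\geq0$, a term by term comparison gives
\begin{equation}\label{eq:gauss}
|x|\,P_s(x)\lesssim\sqrt s\,P_{2s}(x),\qquad |x|\,|\na P_s(x)|\lesssim P_{2s}(x).
\end{equation}

\paragraph{Splitting the energy.}
We have $\hat g(0)=0$ and $\hat g(\xi)=|\xi|^{-2}$ for $\xi\neq0$. Comparing Fourier coefficients, we see that for every $s>0$,
\begin{equation}\label{eq:split}
g=g_s+k_s-s,\qquad\text{where}\quad g_s:=P_s*g,\quad k_s:=\int_0^sP_\sigma\,\dd\sigma\geq0 .
\end{equation}
All these kernels are even and smooth away from $0$, and $g_s$ is smooth everywhere. We evaluate \eqref{eq:split} at $x_i-x_j$, sum over $i\neq j$, and add the $N$ diagonal terms $g_s(0)$. This gives
\begin{equation}\label{eq:energy}
\sum_{\xi\neq0}\frac{e^{-s|\xi|^2}}{|\xi|^2}|\hat\mu(\xi)|^2+\frac1{N^2}\sum_{i\neq j}k_s(x_i-x_j)
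\leq\frac1{N^2}\sum_{i\neq j}g(x_i-x_j)+s+\frac{g_s(0)}N ,
\end{equation}
where both terms on the left are nonnegative. We now fix
\[
\tau=N^{-2/d},\qquad c_N=4\tau+\frac{g_{2\tau}(0)}N .
\]
Note that $g_s(0)=\int_s^\infty(P_\sigma(0)-1)\,\dd\sigma$, with
$0<P_\sigma(0)-1=\sum_{\xi\neq0}e^{-\sigma|\xi|^2}\lesssim\sigma^{-d/2}e^{-\sigma}$.
Hence $g_s(0)$ decreases with $s$, and $0<c_N\lesssim r_N$.

Introduce the smooth density and field
\[
\rho=P_\tau*\mu,\qquad E=\na g*\rho,\qquad\text{so that}\quad\rho=1-\dv E .
\]
For $s=2\tau$, the first term in \eqref{eq:energy} equals $\|E\|_{L^2}^2$. Taking $s=2\tau$ and then $s=4\tau$ in \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:control}
\|E\|_{L^2}^2+2\tau\leq F,\qquad\frac1{N^2}\sum_{i\neq j}k_{4\tau}(x_i-x_j)\leq F .
\end{equation}
In particular $F>0$.

\paragraph{Test functions.}
By \eqref{eq:gauss}, $\|\phi-P_\tau*\phi\|_{L^\infty}\lesssim\sqrt\tau\,\|\na\phi\|_{L^\infty}$. Since $\int P_\tau*\phi\,\dd\mu=\int\phi\rho\,\dd x$, it follows that
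\[
\biggl|\int\phi\,\dd\mu-\int\phi\,\dd x\biggr|
=\biggl|\int(\phi-P_\tau*\phi)\,\dd\mu+\int\na\phi\cdot E\,\dd x\biggr|
\lesssim\|\na\phi\|_{L^\infty}\bigl(\sqrt\tau+\|E\|_{L^2}\bigr).
\]
In view of \eqref{eq:control}, this proves \eqref{eq:test}.

\paragraph{The commutator.}
Let $L=\|\na u\|_{L^\infty}$ and write $\na g=\na k_{2\tau}+\na g_{2\tau}$. We symmetrize the sum containing the odd kernel $\na k_{2\tau}$. In the other sum we may include the diagonal, as $\na g_{2\tau}(0)=0$, and we use $\na g_{2\tau}*\mu=P_\tau*E$. Thus
\[
\frac1{N^2}\sum_{i\neq j}u(x_i)\cdot\na g(x_i-x_j)=I_1+\frac1N\sum_i\int u(x_i)\cdot E(x)\,P_\tau(x-x_i)\,\dd x=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\frac1{2N^2}\sum_{i\neq j}\bigl(u(x_i)-u(x_j)\bigr)\cdot\na k_{2\tau}(x_i-x_j),\\
I_2&=\int(u\cdot E)\,\rho\,\dd x,\\
I_3&=\frac1N\sum_i\int\bigl(u(x_i)-u(x)\bigr)\cdot E(x)\,P_\tau(x-x_i)\,\dd x .
\end{align*}

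Integrating the second bound in \eqref{eq:gauss} over $s\in(0,2\tau)$ gives $|x|\,|\na k_{2\tau}(x)|\lesssim k_{4\tau}(x)$ for $x\neq0$. Hence $|I_1|\lesssim LF$ by \eqref{eq:control}.

For $I_2$, we insert $\rho=1-\dv E$ and integrate by parts. Since $E$ is a gradient, $(E\cdot\na)E=\frac12\na|E|^2$, so that
\[
I_2=\int u\cdot\Bigl(E+\frac12\na|E|^2\Bigr)\dd x+\int E\cdot(E\cdot\na)u\,\dd x .
\]
The first integral vanishes, because $u$ is orthogonal to gradients. Hence $|I_2|\leq L\|E\|_{L^2}^2\leq LF$.

For $I_3$, the first bound in \eqref{eq:gauss} and the positivity of $\mu$ give
\begin{equation}\label{eq:R}
|I_3|\lesssim L\sqrt\tau\int|E|\,(P_{2\tau}*\mu)\,\dd x\leq L\,\|E\|_{L^2}\,\sqrt\tau\,\|P_{2\tau}*\mu\|_{L^2}.
\end{equation}
By Plancherel's identity and the inequality $\tau e^{-2\tau|\xi|^2}\leq|\xi|^{-2}$,
\begin{equation}\label{eq:rho}
\tau\|P_{2\tau}*\mu\|_{L^2}^2=\tau+\sum_{\xi\neq0}\tau e^{-4\tau|\xi|^2}|\hat\mu(\xi)|^2\leq\tau+\|E\|_{L^2}^2\leq F .
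\end{equation}
Hence $|I_3|\lesssim LF$, and \eqref{eq:comm} is proved. \qed

\end{document}
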